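\documentclass[11pt]{amsart}
\usepackage{amsmath,enumerate,amsthm,amssymb}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\HH}{H}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title[Frobenius and finite flat dimension]{Frobenius and finite flat dimension:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian ring of prime characteristic. Marley and Webb proved that Frobenius base change preserves finite flat resolutions and flat dimension. They also proved that, if $\dim R<\infty$, a module which is Tor-independent of infinitely many iterates of Frobenius has finite projective dimension. We give a short proof of both statements from long exact sequences and one socle element. It needs no minimal resolutions, duality or derived categories. The theorem of Raynaud and Gruson needed to pass from flat to projective dimension is also given a short proof.
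\end{abstract}


\maketitle

\section{Introduction}

Throughout, rings are commutative and Noetherian. When $R$ has prime characteristic $p$, we write $f$ for its Frobenius endomorphism and $R^{(e)}$ for the $R$-algebra given by $f^e\colon R\to R$. Kunz \cite{K} characterized regular rings by the flatness of these algebras. Over a singular ring they still recognize the finitely generated modules $M$ of finite projective dimension: Peskine and Szpiro \cite{PS} showed that $\Tor_i^R(R^{(e)},M)$ vanishes for such $M$ and all $i>0$, and Herzog \cite{H} proved a converse. Marley and Webb \cite[Theorem 1.1]{MW} removed the assumption of finite generation. Our purpose is to give a simple proof of their theorem, in which $\fd$ and $\pd$ stand for flat and projective dimension.

\begin{thm}[Marley--Webb]\label{mainresult}
Let $M$ be any module over a Noetherian ring $R$ of prime characteristic.
\begin{enumerate}[(a)]
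\item Suppose $\fd_RM$ is finite. Then for every $e\ge1$ one has $\Tor_i^R(R^{(e)},M)=0$ for $i>0$, and $\fd_{R^{(e)}}(R^{(e)}\otimes_RM)=\fd_RM$.
\item Suppose $\dim R$ is finite and there are infinitely many $e$ such that $\Tor_i^R(R^{(e)},M)=0$ for all $i>0$. Then $\pd_RM$ is finite.
\end{enumerate}
\end{thm}

The original proof rests on flat covers, cotorsion modules and completions of free modules. Dailey, Iyengar and Marley \cite{DIM} found a shorter one in the derived category. They obtain the vanishing in (a) from the depth formula for complexes \cite{FI}, and (b) from the finiteness of the homotopical Loewy length of Koszul complexes together with a rigidity theorem from \cite{CIM}. Funk and Marley \cite{FM} and Celikbas, Sadeghi and Yao \cite[Section 3]{CSY} reach (b) by passing to a flat extension with finite Frobenius, applying Matlis duality, and analyzing minimal injective resolutions. These three papers need only finitely many consecutive Tor modules to vanish, a refinement we do not pursue. Their conclusion is that $\fd_RM<\infty$, and to reach (b) one adds the theorem of Jensen \cite{J} and Raynaud--Gruson \cite{RG}, as is done in \cite{MW}.

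We use none of these tools. Apart from standard properties of Tor, Ext and regular sequences, we quote only Krull's intersection theorem and Auslander's lemma on unions of chains of modules. Both parts of the theorem are routed through the condition
\begin{equation}\label{fiber}
\Tor_i^R(k(\p),M)=0\quad\text{for all $\p\in\Spec R$ and $i>\depth R_\p$},
\end{equation}
where $k(\p)$ is the residue field at $\p$. The main observation is that a single diagram derives \eqref{fiber} from either hypothesis. If $(R,\m,k)$ is local and $A$ is its quotient by a maximal regular sequence, a socle element of $A$ gives an injective composite
$$k\longrightarrow A\longrightarrow A/\m^jA\qquad(j\gg0).$$
When $\fd_RM<\infty$, this composite is injective on the highest nonzero Tor. After restriction along a high power of Frobenius, it splits. In both cases $k$ inherits the vanishing of Tor from $A$. One Noetherian induction then converts \eqref{fiber} into acyclicity, the equality of flat dimensions in (a), and the finiteness of $\fd_RM$ in (b).

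Several ideas here come from earlier work. Testing at each residue field, with $e$ depending on the prime, is the strategy of \cite{DIM}. The use of a socle element outside $\m^{[p^e]}A$ goes back to Herzog and to Koh and Lee \cite{KL}; see \cite[Section 2.2]{Mi}. The splitting it produces is recorded in \cite[2.2]{CSY} and applied to Ext in Section 3 of that paper, which is the closest precedent for our Proposition \ref{socle}(b). What we offer is the common argument for the two directions, and the direct proofs that make the machinery above unnecessary.

Section 2 contains the Noetherian induction and Section 3 the socle argument. Part (a) is deduced in Section 4. In Section 5 we bound the projective dimension of flat modules and deduce part (b).

\section{Complexes of flat modules and their fibers}

The depth of a nonzero finitely generated module over a local ring is the length of a maximal regular sequence on it, and the zero module has infinite depth. A module over a local ring $(R,\m)$ is \emph{$\m$-torsion} if each element is killed by a power of $\m$, or equivalently if its support lies in $\{\m\}$. This property passes to submodules, quotients and extensions.

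The following criterion takes the place of the acyclicity lemma of \cite{PS}. It is in the spirit of the depth formulas of \cite{FI}; for the version without the depth term, see \cite[Proposition 5.3.F]{AF} and \cite{HT}. The complex need not be bounded.

\begin{lemma}\label{criterion}
Let $\mathbf F$ be a complex of flat $R$-modules, $N$ a finitely generated $R$-module, and $a$ an integer. Suppose that
$$\HH_i(k(\p)\otimes_R\mathbf F)=0\quad\text{for all $\p\in\Spec R$ and $i>a+\depth_{R_\p}N_\p$}.$$
Then $\HH_i(N\otimes_R\mathbf F)=0$ for all $i>a$.
\end{lemma}

\begin{proof}
Put $T_i(L)=\HH_i(L\otimes_R\mathbf F)$. These functors commute with localization and, by flatness, take short exact sequences to long exact sequences. If the conclusion fails, localize at a prime that is minimal in the union of the supports of the $T_i(N)$ with $i>a$. These modules become torsion for the maximal ideal and are not all zero. It is therefore enough to prove the following over a local ring $(R,\m,k)$, for all finitely generated $N$ and all integers $a$:
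\begin{itemize}
\item[$(*)$] If $T_i(N)$ is $\m$-torsion for $i>a$, and $T_i(k)=0$ for $i>a+\depth N$, then $T_i(N)=0$ for $i>a$.
\end{itemize}
By Noetherian induction we may assume that $N\ne0$ and that $(*)$ holds for every proper quotient of $N$ and every integer.

Suppose $\depth N=0$. Then $N$ contains a copy of $k$, and we have exact sequences
$$T_i(k)\to T_i(N)\to T_i(N/k)\to T_{i-1}(k).$$
For $i>a$ the first term is zero, and the third is $\m$-torsion because its neighbors are. As $\depth N/k\ge0$, the pair $(N/k,a)$ satisfies the hypotheses of $(*)$. So for $i>a$ the third term vanishes, and with it the second.

Suppose $\depth N>0$. Choose $x\in\m$ regular on $N$, and consider the exact sequences
$$T_{i+1}(N)\to T_{i+1}(N/xN)\to T_i(N)\xrightarrow{\ x\ }T_i(N).$$
For $i>a$ the second term is $\m$-torsion. As $\depth N/xN=\depth N-1$, the pair $(N/xN,a+1)$ satisfies the hypotheses of $(*)$, so this term is zero. Thus $x$ acts injectively on the $\m$-torsion module $T_i(N)$, which forces $T_i(N)=0$.
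\end{proof}

We recover a familiar description of flat dimension.

\begin{cor}\label{flatdim}
For an $R$-module $M$ and an integer $n$, one has $\fd_RM\le n$ if and only if $\Tor_i^R(k(\p),M)=0$ for all $\p\in\Spec R$ and $i>n$.
\end{cor}

\begin{proof}
Necessity is clear. For sufficiency, apply Lemma \ref{criterion} to a flat resolution of $M$ with $a=n$. It gives $\Tor_i^R(N,M)=0$ for all $i>n$ and all finitely generated $N$.
\end{proof}

\section{A vanishing result for Tor against the residue field}

In characteristic $p$, let $L^{(e)}$ be the $R$-module obtained from an $R$-module $L$ by \emph{restricting} scalars along $f^e$, so that $r$ acts as $r^{p^e}$. This is an exact functor, and the notation is consistent with $R^{(e)}$. Case (a) below appears in \cite[Section 3]{MW}, where it is deduced from a statement about Bass numbers.

\begin{prop}\label{socle}
Let $(R,\m,k)$ be a local ring of depth $s$, and let $M$ be an $R$-module. Assume one of the following:
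\begin{enumerate}[(a)]
\item $\fd_RM<\infty$;
\item $R$ has prime characteristic $p$, and for infinitely many $e$ one has $\Tor_i^R(R^{(e)},M)=0$ for all $i>0$.
\end{enumerate}
Then $\Tor_i^R(k,M)=0$ for all $i>s$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_s\in\m$ be a regular sequence and put $A=R/(x_1,\dots,x_s)$. Since $A$ has depth zero, it contains a nonzero element $z$ killed by $\m$. By Krull's intersection theorem, $z\notin\m^jA$ for some $j$. Put $B=A/\m^jA$. Sending $1$ to $z$, we obtain an injective composite
$$\iota\colon k\longrightarrow A\longrightarrow B.$$

Assume (a). If the conclusion fails, there is a largest $t$ with $\Tor_t^R(k,M)\ne0$, and $t>s$. By induction on length, $\Tor_{t+1}^R(-,M)$ vanishes on every module of finite length, and in particular on the cokernel of $\iota$. Hence $\Tor_t^R(\iota,M)$ is injective. But this map factors through $\Tor_t^R(A,M)$, which is zero since $\pd_RA=s$. This is a contradiction.

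Assume (b), and choose one of the given $e$ with $p^e\ge j$. Put $A_l=R/(x_1,\dots,x_l)$. Restricting scalars in $0\to A_{l-1}\xrightarrow{x_l}A_{l-1}\to A_l\to0$ gives exact sequences
$$0\to A_{l-1}^{(e)}\to A_{l-1}^{(e)}\to A_l^{(e)}\to0.$$
Starting from $A_0=R$, induction on $l$ shows that $\Tor_i^R(A_l^{(e)},M)=0$ for $i>l$. Now $\m$ annihilates $B^{(e)}$, so $\iota^{(e)}\colon k^{(e)}\to B^{(e)}$ is an injection of $k$-vector spaces and therefore splits. Hence $\Tor_i^R(\iota^{(e)},M)$ is injective for every $i$. For $i>s$ it factors through $\Tor_i^R(A^{(e)},M)=0$, so $\Tor_i^R(k^{(e)},M)=0$. Finally, $k$ is a direct summand of the nonzero $k$-vector space $k^{(e)}$.
\end{proof}

Both hypotheses localize. For (b), note that $(R^{(e)})_\p\cong(R_\p)^{(e)}$, because inverting $u^{p^e}$ is the same as inverting $u$. Since $\Tor_i^R(k(\p),M)\cong\Tor_i^{R_\p}(k(\p),M_\p)$, we obtain:

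\begin{cor}\label{global}
Over any Noetherian ring, a module satisfying {\rm(a)} or {\rm(b)} of Proposition \ref{socle} satisfies \eqref{fiber}. \qed
\end{cor}

\section{Base change of finite flat resolutions}

It costs nothing extra to prove the more general base change theorem of \cite[Section 4]{MW}.

\begin{thm}\label{basechange}
Let $\phi\colon R\to S$ be a map of Noetherian rings with $\depth S_\q\ge\depth R_{\phi^{-1}(\q)}$ for all $\q\in\Spec S$, and let $M$ be an $R$-module with $\fd_RM<\infty$. Then $\Tor_i^R(S,M)=0$ for $i>0$, and $\fd_S(S\otimes_RM)\le\fd_RM$. Equality holds if $\Spec S\to\Spec R$ is surjective.
\end{thm}

\begin{proof}
Take a flat resolution $\mathbf F$ of $M$, and let $\mathbf G=S\otimes_R\mathbf F$, a complex of flat $S$-modules. For $\q\in\Spec S$ and $\p=\phi^{-1}(\q)$, the map $R\to k(\q)$ factors through the field $k(\p)$. Therefore
\begin{equation}\label{fields}
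\HH_i(k(\q)\otimes_S\mathbf G)\cong k(\q)\otimes_{k(\p)}\Tor_i^R(k(\p),M).
\end{equation}
By Corollary \ref{global}, this is zero for $i>\depth R_\p$, and hence for $i>\depth S_\q$. Lemma \ref{criterion}, applied over $S$ with $N=S$ and $a=0$, gives $\Tor_i^R(S,M)=\HH_i(\mathbf G)=0$ for $i>0$.

Thus $\mathbf G$ is a flat resolution of $S\otimes_RM$, and the left side of \eqref{fields} is $\Tor_i^S(k(\q),S\otimes_RM)$. By \eqref{fields}, this module vanishes exactly when $\Tor_i^R(k(\p),M)$ does. Both assertions about flat dimension now follow from Corollary \ref{flatdim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainresult}(a)]
The map $f^e\colon R\to R$ induces the identity on $\Spec R$. It therefore satisfies all the hypotheses of Theorem \ref{basechange}, including surjectivity on spectra.
\end{proof}

\section{The converse}

What remains is the passage from flat to projective dimension. The result we need is due to Raynaud and Gruson \cite[Seconde partie, Corollaire 3.2.7]{RG}, and Nakamura and Yoshino \cite[Section 4]{NY} reproved it using localization functors on the derived category. A reader willing to quote it may go directly to the last proof.

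We give a direct argument. It filters a fraction field by localizations, a familiar device in the study of modules over domains (see \cite{FS}), and applies Auslander's lemma \cite[Proposition 3]{Au}, which reads as follows. \emph{Let $(L_\alpha)_{\alpha\le\lambda}$ be an increasing chain of modules indexed by ordinals, with $L_0=0$ and $L_\alpha=\bigcup_{\beta<\alpha}L_\beta$ at limit ordinals. If $\pd(L_{\alpha+1}/L_\alpha)\le d$ for all $\alpha<\lambda$, then $\pd L_\lambda\le d$.}

\begin{prop}[Raynaud--Gruson]\label{RG}
If $\dim R\le d<\infty$, then $\pd_RF\le d$ for every flat $R$-module $F$.
\end{prop}

\begin{proof}
We use induction on $d$. Some product of primes of $R$ is zero, so every $R$-module has a finite filtration in which each factor is killed by a prime. If $\p N=0$, then $\Ext_R^i(F,N)\cong\Ext_{R/\p}^i(F/\p F,N)$ because $F$ is flat. We may therefore assume that $R$ is a domain. This settles the case $d=0$, so let $d\ge1$.

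Let $Q$ be the fraction field of $R$, and regard $F$ as a submodule of $V=Q\otimes_RF$. Well-order the nonzero elements of $R$ as $(u_\alpha)_{\alpha<\lambda}$. For $\alpha\le\lambda$, let $F_\alpha\subseteq V$ be the localization of $F$ obtained by inverting all $u_\beta$ with $\beta<\alpha$. These flat modules form a chain from $F_0=F$ to $F_\lambda=V$, with unions at limit ordinals.

Fix $\alpha<\lambda$ and put $u=u_\alpha$. Then $F_{\alpha+1}$ is the union of the chain
$$F_\alpha\subseteq u^{-1}F_\alpha\subseteq u^{-2}F_\alpha\subseteq\cdots,$$
whose factors are all isomorphic to $F_\alpha/uF_\alpha$. This module is flat over $R/uR$, a ring of dimension at most $d-1$. By induction,
$$\pd_R(F_\alpha/uF_\alpha)\le\pd_{R/uR}(F_\alpha/uF_\alpha)+\pd_R(R/uR)\le(d-1)+1=d.$$
Auslander's lemma gives $\pd_R(F_{\alpha+1}/F_\alpha)\le d$, and a second application gives $\pd_R(V/F)\le d$.

The case $F=R$ of this inequality says that $\pd_R(Q/R)\le d$, so $\pd_RQ\le d$. As $V$ is a direct sum of copies of $Q$, also $\pd_RV\le d$. The exact sequence $0\to F\to V\to V/F\to0$ now shows that $\pd_RF\le d$.
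\end{proof}

\begin{proof}[Proof of Theorem \ref{mainresult}(b)]
Let $d=\dim R$. By Corollary \ref{global}, the module $M$ satisfies \eqref{fiber}. Since $\depth R_\p\le d$ for all $\p$, Corollary \ref{flatdim} gives $\fd_RM\le d$. Thus a $d$th syzygy of $M$ in a free resolution is flat, and it has finite projective dimension by Proposition \ref{RG}. Hence $\pd_RM<\infty$.
\end{proof}

\end{document}
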